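# Radiative screening of see-saw masses and low-scale thermal leptogenesis in the $\mathbb Z_3$ three Higgs doublet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Davidson–Ibarra bound fails in the softly broken $\mathbb Z_3$-symmetric three Higgs doublet model with three right-handed neutrinos. A quartic coupling mixes the Weinberg operators allowed by the symmetry. As a result, the contribution of a heavy neutrino to the light masses vanishes on a curve in the plane of the two vacuum angles, while its contribution to the $CP$-asymmetry does not. Near this curve we derive analytic lower bounds on the baryon asymmetry from the flavoured Boltzmann equations. For $\tan\beta=5$ and $M_1:M_2:M_3=1:10^2:10^3$, leptogenesis succeeds at $M_1=3$ TeV. With a real Casas–Ibarra matrix and the Dirac phase as the only independent phase, it succeeds at $M_1=3\times10^5$ GeV. Both results require one tuned parameter and a thermal initial abundance of $N_1$.

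## I. Introduction

The Standard Model (SM) explains neither neutrino masses nor the baryon asymmetry [1],
$$Y_B^{\rm obs}=n_B/s\simeq8.7\times10^{-11}.$$
The type-I see-saw accounts for both through leptogenesis [2]. For strongly hierarchical heavy neutrinos, however, the Davidson–Ibarra (DI) bound [3] requires [4]
$$M_1\gtrsim5\times10^8\ {\rm GeV}\,(v_\nu/246\ {\rm GeV})^2, \tag{1}$$
where $v_\nu$ is the vacuum expectation value (VEV) entering the see-saw.

Chakraborty and Roy [5] studied leptogenesis in the $\mathbb Z_3$-symmetric three Higgs doublet model (3HDM), in which one doublet couples to all leptons. Using a real Casas–Ibarra (CI) matrix [6], they reported $M_1\gtrsim1.5\times10^{10}$ GeV at $\tan\beta=5$. For arbitrary phases, eq. (1) gives $2\times10^7$ GeV at this $\tan\beta$. No choice of $\tan\beta$ brings eq. (1) below about 8 TeV, because a perturbative tau coupling needs $v_\nu\gtrsim1$ GeV [4].

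Lower scales are known with other ingredients. A separate neutrinophilic or inert doublet allows $M_1$ between about 1 and 10 TeV with a complex CI matrix [4, 7–9]. Nearly degenerate heavy neutrinos [10] or a singlet scalar [11] also lower the scale, as do cancellations between different heavy neutrinos [12].

Leptogenesis from low-energy phases alone is more restrictive. A strong hierarchy requires $M_1\gtrsim10^{10}$ GeV in the minimal see-saw [13]. Moffat et al. [14] reached about $10^6$ GeV with a mild hierarchy and a tuned cancellation between tree-level and loop masses. The lower scales known to us use quasi-degenerate neutrinos [15].

Here we show that the 3HDM has a cancellation of its own. It acts on a single heavy neutrino, at any hierarchy and without large CI entries, and we call it *screening*. It allows $M_1=3$ TeV, below eq. (1) for every perturbative $\tan\beta$. With a real CI matrix it allows $M_1=3\times10^5$ GeV.

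Several ingredients are borrowed. The operator mixing was computed in ref. [16], and ref. [4] noted that tree-level and radiative masses can coexist. Late decays and washout suppression by heavy scalars follow refs. [8, 9]. Leptogenesis with zero total $CP$-asymmetry follows ref. [17]. To our knowledge, the screening zero and its consequences for leptogenesis are new.

Secs. II and III describe the model and its constraints. Sec. IV derives the screening and fits the neutrino data. Sec. V treats the Boltzmann equations, sec. VI gives the results and sec. VII concludes.

## II. Model

### A. Scalar Lagrangian

The doublets $\phi_1,\phi_2,\phi_3$ carry $\mathbb Z_3$ charges $1,2,0$. With $x_{ij}=\phi_i^\dagger\phi_j$ and real couplings, the potential is $V=\sum m_{ij}^2x_{ij}+V_4$, where
$$
\begin{aligned}
V_4={}&\tfrac12\sum_{i=1}^3\lambda_ix_{ii}^2+\lambda_4x_{11}x_{22}+\lambda_5x_{11}x_{33}+\lambda_6x_{22}x_{33}
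+\lambda_7|x_{12}|^2+\lambda_8|x_{13}|^2+\lambda_9|x_{23}|^2\\
&+\left[\lambda_{10}x_{12}x_{13}+\lambda_{11}x_{12}x_{32}+\lambda_{12}x_{13}x_{23}+{\rm h.c.}\right].
\end{aligned}
$$
The off-diagonal $m_{ij}^2$ break $\mathbb Z_3$ softly. They are our only addition to the Lagrangian of ref. [5], and are standard in later studies of this 3HDM [18].

The VEVs are $v_i=vn_i$, with $v=246$ GeV and
$$n=(\sin\beta\cos\gamma,\ \sin\beta\sin\gamma,\ \cos\beta).$$
We take $m^2=m_H^2(1-nn^T)-\mu_h^2\,nn^T$. Up to corrections of order $v^2/m_H^2$, the combination $h=n\cdot\phi$ is the SM doublet and the other two doublets have mass $m_H$. The angles $\beta$ and $\gamma$ are thus independent of the quartic couplings.

### B. Yukawa Lagrangian

Up quarks couple to $\phi_1$, down quarks to $\phi_2$ and leptons to $\phi_3$. We denote the charged-fermion couplings by $f_t,f_b,f_\alpha$, with $\alpha=e,\mu,\tau$. The neutrino terms are
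$$-\mathcal L=y_{\alpha j}\bar\ell_\alpha\tilde\phi_3N_j+\tfrac12M_j\overline{N_j^c}N_j+{\rm h.c.}$$
We write $y_j$ for the $j$-th column of $y$, and $\hat y_j=y_j/|y_j|$.

## III. Constraints to be considered

We set $\lambda_{10}=\lambda_{11}=0$. This is protected by a $U(1)$ under which $\phi_1$ and $\phi_2$ have opposite charges, and $\lambda_{12}$ then keeps its sign under running. The redefinition $\phi_2\to-\phi_2$ lets us take $\lambda_{12}>0$.

- **Boundedness.** Choose $\lambda_{7,8,9}=0$ and $\lambda_5=\lambda_6=\lambda_{12}$ at the scale $m_H$. Since $2|x_{13}x_{23}|\le x_{33}(x_{11}+x_{22})$, we have $V_4>0$ whenever $\lambda_{1,2,3}>0$ and $\lambda_4>-\sqrt{\lambda_1\lambda_2}$.

- **Higgs mass.** The SM quartic coupling is $\lambda_h=2V_4(n)\simeq0.2$ at the TeV scale. Take $\tan\beta=5$, $\tan\gamma=1/2$, $\lambda_2=\lambda_3=0.35$ and $\lambda_4=-0.15$. Then $\lambda_h=0.592\lambda_1+0.133\lambda_{12}-0.031$. For the values of $\lambda_{12}$ used below, this gives $\lambda_1\simeq0.3$, which satisfies the boundedness condition.

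- **Precision data.** Corrections to the oblique parameters and Higgs signal strengths decouple as $v^2/m_H^2$. We use $m_H\ge1$ TeV.

As in ref. [5], boundedness is imposed at the scalar mass scale. We do not examine vacuum stability at higher scales.

## IV. Fitting of neutrino data

### A. Screening of the see-saw mass

Integrating out the heavy neutrinos gives the operators $\frac12\kappa^{ik}_{\alpha\beta}(\bar\ell_\alpha\tilde\phi_i)(\tilde\phi_k^T\ell^c_\beta)$. The symmetry allows $ik=33$, and also $ik=12,21$. Postponing the flavour dependence of the running, write
$$\kappa^{33}=\sum_ja_j\frac{y_jy_j^T}{M_j},\qquad \kappa^{12}=\kappa^{21}=\sum_jb_j\frac{y_jy_j^T}{M_j},$$
with $a_j=1$ and $b_j=0$ at the scale $\mu=M_j$.

The general one-loop equation, eq. (7) of ref. [16] with the quark traces included, reduces to
$$16\pi^2\frac{da}{d\ln\mu}=\mathcal A\,a+4\lambda_{12}b,\qquad 16\pi^2\frac{db}{d\ln\mu}=\mathcal B\,b+2\lambda_{12}a, \tag{2}$$
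where $\mathcal A=2\lambda_3-3g^2+2f_\tau^2$ and $\mathcal B=2\lambda_4+2\lambda_7-3g^2+3f_t^2+3f_b^2$.

Both operators contribute to the light masses. With $\rho_j=-b_j/a_j$ evaluated at $\mu=m_H$,
$$m_\nu=\frac{v_3^2}{2}\sum_jS_j\frac{y_jy_j^T}{M_j},\qquad S_j=a_j\left(1-\rho_j\tan^2\beta\sin2\gamma\right). \tag{3}$$

**For every $M_3>m_H$ within the perturbative range, $S_3$ vanishes and changes sign on the curve $\tan^2\beta\sin2\gamma=1/\rho_3$. On this curve $S_1$ and $S_2$ are positive.**

To prove this, use the variable $l=-\ln\mu$. In terms of $(a,-b)$, the system (2) has positive off-diagonal coefficients. Starting from $(1,0)$, both components therefore stay positive, so $a_j>0$ and $\rho_j>0$. The ratio obeys
$$16\pi^2\frac{d\rho}{dl}=2\lambda_{12}+(\mathcal A-\mathcal B)\rho-4\lambda_{12}\rho^2 .$$
A solution started at a larger mass is already positive when one started at a smaller mass leaves zero. Solutions of this equation cannot cross, so $\rho_1<\rho_2<\rho_3$. Finally, the $\rho_j$ depend only on dimensionless couplings and mass ratios, while the soft terms let us choose $\beta$ and $\gamma$ freely. The statement follows.

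Running below $m_H$ only rescales $m_\nu$. Threshold and higher-loop corrections displace the zero but cannot remove it, as long as they are small compared with each of the two terms in $S_3$.

At leading logarithmic order, with $\Lambda_j=\ln(M_j/m_H)$,
$$S_j\simeq1-\frac{\lambda_{12}\Lambda_j}{8\pi^2}\tan^2\beta\sin2\gamma . \tag{4}$$
As a check, the scalar-loop logarithm in the finite one-loop mass formula [19] gives $\delta S_j=-\Delta M^2_{33}\Lambda_j/(8\pi^2v_3^2)$. Here $\Delta M^2$ is the $CP$-even minus the $CP$-odd mass matrix. The $\lambda_{12}$ term contributes $2\lambda_{12}v_1v_2$ to $\Delta M_{33}^2$, which reproduces eq. (4).

Near the zero, the flavour dependence of the running matters. The charged-lepton couplings add $-\frac32(f_\alpha^2+f_\beta^2)$ to $\mathcal A$ and $+\frac12(f_\alpha^2+f_\beta^2)$ to $\mathcal B$ [16]. They enhance the first term of $S_3$ by $\frac32(f_\alpha^2+f_\beta^2)\Lambda_3/16\pi^2$, and the second by one third of this. Hence
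$$S_3\to S_3+\zeta_\alpha+\zeta_\beta,\qquad \zeta_\alpha\simeq f_\alpha^2\Lambda_3/16\pi^2 . \tag{5}$$
At $\tan\beta=5$ we have $\zeta_\tau\sim10^{-4}$, which would limit the screening. We therefore impose
$$y_{\tau3}=0 .$$
The couplings of $N_3$ then conserve tau number, so they generate no tau entries at any order. The much smaller $\zeta_\mu<10^{-6}$ is treated in sec. VI.

### B. Casas–Ibarra parametrization

Eq. (3) is solved, as for other loop-corrected see-saws [14], by
$$y_j=\sqrt{\frac{2M_j}{S_jv_3^2}}\;U\sqrt{\hat m}\;O_j,$$
where $U$ is the lepton mixing matrix, $\hat m={\rm diag}(m_1,m_2,m_3)$, and $O_j$ are the columns of an orthogonal matrix. We use normal ordering with $m_1\simeq0$ and the same data as ref. [5]:
$$s_{12}^2=0.31,\quad s_{23}^2=0.58,\quad s_{13}^2=0.02241,\quad\delta=215^\circ,$$
with $m_2=8.60$ meV and $m_3=50.2$ meV.

We fix the phases of the columns $U_i$ by requiring $t_i=U_{\tau i}>0$. The Majorana phases are then functions of $\delta$, which is the only independent phase of $U$. With $e_\tau=\sum_it_iU_i$ the unit vector along the tau flavour, define
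$$u=\frac{t_3U_2-t_2U_3}{\sqrt{1-t_1^2}},\qquad w=\frac{U_1-t_1e_\tau}{\sqrt{1-t_1^2}} .$$
These vectors are orthonormal, have no tau component, and are real combinations of the $U_i$.

Choose $O_3\propto(0,\,t_3/\sqrt{m_2},\,-t_2/\sqrt{m_3})$, and let $O_2$ be the real unit vector orthogonal to it in the 2–3 plane. This reproduces the data and gives $\hat y_3=u$. Up to the few per cent running of $a_3$,
$$\kappa^{33}\simeq k\,uu^T,\qquad k=\frac{2m_u}{S_3v_3^2},\qquad m_u=\frac{1-t_1^2}{t_3^2/m_2+t_2^2/m_3}. \tag{6}$$
The unscreened $N_2$ contributes less than $10^{-3}k$ in the cases below.

Unitarity of $U$ gives
$$p_e\equiv|u_e|^2=\frac{|U_{\mu1}|^2}{1-t_1^2},\qquad p_\mu=1-p_e,\qquad |{\rm Im}(w_e^*u_e)|=\frac{|J|}{t_1t_2t_3},$$
where $J$ is the Jarlskog invariant. The last relation follows from ${\rm Im}(U_{e1}^*U_{e2})=\pm J/(t_1t_2)$ and ${\rm Im}(U_{e1}^*U_{e3})=\mp J/(t_1t_3)$. Numerically,
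$$t_i=(0.492,\,0.589,\,0.641),\quad p_e=0.110,\quad \frac{|J|}{t_1t_2t_3}=0.103,\quad m_u=13.9\ {\rm meV}.$$

We will need only $|y_1|\lesssim10^{-7}$, which changes $m_\nu$ by less than $10^{-6}$ eV. The direction of $y_1$ is therefore free, and we consider two choices:
$$\text{(A)}\quad\hat y_1=e^{i\theta}u,\qquad\qquad\text{(B)}\quad\hat y_1=u\cos\theta+w\sin\theta .$$
In case B all three columns of $y$ are real combinations of the $U_i$. Thus $y^\dagger y$ and $O$ are real, and leptonic $CP$-violation vanishes with $\sin\delta$.

## V. Leptogenesis

For $M_1\ll M_{2,3}$ the flavoured $CP$-asymmetries are [9, 20]
$$\epsilon_\alpha=-\frac{3M_1\Pi}{16\pi}\,{\rm Im}\left[\hat y_{\alpha1}^*\,(\kappa^{33}\hat y_1^*)_\alpha\right],\qquad \Pi\ge\left(1-\frac{m_H^2}{M_1^2}\right)^2,$$
where $\Pi$ is the phase-space factor of $\phi_3$. The asymmetry depends on $\kappa^{33}$ and not on $m_\nu$. By eq. (6) it is enhanced by $1/S_3$, which is why the DI bound fails.

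With $\epsilon_0=3M_1k\Pi/16\pi$, we find $\epsilon_\tau=0$ and
$$\text{(A)}\quad\epsilon_\alpha=\epsilon_0p_\alpha\sin2\theta,\qquad\text{(B)}\quad\epsilon_e=-\epsilon_\mu=\pm\frac{\epsilon_0J}{2t_1t_2t_3}\sin2\theta . \tag{7}$$

The total asymmetry vanishes whenever $y^\dagger y$ is real. The unflavoured treatment of ref. [5], with its real CI matrix, should therefore have given zero. We note that the term $y_{1R}^2y_{2R}y_{2I}$ in its appendix C lacks a factor of 2, which would produce a spurious asymmetry. In case B a net asymmetry arises because the two flavours are washed out at different rates.

As in ref. [5], we start at $T\gg M_1$ with a thermal abundance of $N_1$ and no asymmetry. We take this initial temperature well below $M_2$. With $g_*=114.75$, the initial abundance is
$$Y_0=\frac{135\zeta(3)}{4\pi^4g_*}=3.63\times10^{-3}.$$

Let $z=M_1/T$ and $K=\Gamma_1/H(M_1)\ll1$, where $\Gamma_1$ is the width of $N_1$. Inverse decays and $\Delta L=1$ scatterings then give corrections of order $K$, and
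$$Y_N=Y_0e^{-z^2/z_D^2},\qquad z_D=\sqrt{2/K}.$$
The washout is due to $\Delta L=2$ scatterings. Let $Y_\alpha$ be the abundance of $B/3-L_\alpha$. Then $Y_\tau$ remains zero, and appendices A and B give
$$\frac{dY_\alpha}{dz}=\epsilon_\alpha\frac{dY_N}{dz}-\frac{WR}{z^2}\,p_\alpha\left[Y_\alpha+p_eY_e+p_\mu Y_\mu+2c\,(Y_e+Y_\mu)\right], \tag{8}$$
$$W=\frac{3k^2M_1M_{\rm Pl}}{1.66\,\pi^5\sqrt{g_*}}=6.73\times10^{15}\ {\rm GeV}\times k^2M_1 .$$
The spectator coefficient obeys $c\le\bar c=20/237$. The factor $R$ accounts for the scalar masses. In terms of $x=m_H/T$ it obeys
$$1-x^2/2\le R\le1,\qquad R<0.02\quad\text{for }x\ge7, \tag{9}$$
where the last bound is for the vacuum angles of sec. III.

An asymmetry injected at time $z$ undergoes the integrated washout
$$\omega(z)=W\int_z^{z_s}\frac{R\,dz'}{z'^2},$$
where $z_s=M_1/(132\ {\rm GeV})$ marks sphaleron freeze-out [21]. Introduce
$$Y=Y_e+Y_\mu,\qquad X=p_\mu Y_e-p_eY_\mu,\qquad q=p_e^2+p_\mu^2 .$$
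The homogeneous part of eq. (8) becomes
$$\frac{dY}{d\omega}=-2(q+c)Y+2(p_\mu-p_e)X,\qquad \frac{dX}{d\omega}=p_ep_\mu\left[(p_\mu-p_e)Y-2X\right]. \tag{10}$$

The off-diagonal coefficients are positive, so the evolution preserves $Y,X\ge0$. Moreover, $c$ appears only in a damping term. Replacing $c(z)$ by $\bar c$ can therefore only decrease $Y$.

Decays inject $(Y,X)\propto(1,0)$ in case A and $(0,1)$ in case B. The final $Y$ per unit injection is thus at least
$$G_A=e^{-2(1+\bar c)\omega}\ge e^{-2.17\omega}, \tag{11}$$
$$G_B=\frac{2(p_\mu-p_e)}{\nu_+-\nu_-}\left(e^{-\nu_-\omega}-e^{-\nu_+\omega}\right)=0.904\left(e^{-0.1235\omega}-e^{-1.850\omega}\right). \tag{12}$$
Eq. (11) uses only $X\ge0$ and $q\le1$. Eq. (12) is the exact solution of eq. (10) at $c=\bar c$, with $\nu_\pm$ the roots of
$$\nu^2-(1+q+2\bar c)\nu+2p_ep_\mu(1+2\bar c)=0 .$$

Sphalerons convert at least a fraction $0.32$ of $B-L$ into $B$ [22]. To first order, the decays increase the entropy by the factor
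$$D=1+\int z\,|dY_N|=1+\tfrac{\sqrt\pi}{2}Y_0z_D .$$
For $|\sin2\theta|=1$ we obtain
$$|Y_B|\ge\frac{0.32\,Y_0\,\bar\epsilon}{D}\,\langle G\rangle,\qquad \langle G\rangle=\int_0^{z_s}\frac{2z\,dz}{z_D^2}\,e^{-z^2/z_D^2}\,G(\omega(z)), \tag{13}$$
with $\bar\epsilon=\epsilon_0$ in case A and $\bar\epsilon=|\epsilon_e|$ in case B.

Since $Y_B\propto\sin2\theta$, it suffices to show that the right side exceeds $Y_B^{\rm obs}$. Some value of $\theta$ then gives the observed magnitude and sign.

## VI. Analysis and results

We take $\tan\beta=5$, $\tan\gamma=1/2$ and $M_1:M_2:M_3=1:10^2:10^3$. All numbers below follow from the formulas above; no numerical scan is involved.

| | A (complex CI matrix) | B (real CI matrix) |
|---|---|---|
| $M_1$ [GeV] | $3\times10^3$ | $3\times10^5$ |
| $m_H$ [GeV] | 1500 | 1000 |
| $k$ [GeV$^{-1}$] | $4\times10^{-9}$ | $3\times10^{-10}$ |
| $z_D$ | 18 | 50 |
| $W$ | 323 | 182 |
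| $\bar\epsilon$ | $4.03\times10^{-7}$ | $2.77\times10^{-7}$ |
| $D$ | 1.06 | 1.16 |
| $y_3^\dagger y_3$ | 0.012 | 0.09 |
| $\lambda_{12}$, from eq. (4) | 0.52 | 0.31 |
| $S_3$ | $2\times10^{-6}$ | $4\times10^{-5}$ |

To bound the integral in eq. (13), we use Jensen's inequality on intervals of $r=z/z_D$. The fraction of decays in $[r_1,r_2]$, and the mean of $1/r$ over them, are
$$F=e^{-r_1^2}-e^{-r_2^2},\qquad \overline{1/r}=\sqrt\pi\,({\rm erf}\,r_2-{\rm erf}\,r_1)/F .$$

**Case A.** Keep only decays with $14\le z\le z_s=22.7$. In this interval $x\ge7$, so eq. (9) gives $\omega\le0.02\,W(1/z-1/z_s)$. We have $F=0.343$ and $\overline{1/z}=0.0566$, so the mean of $\omega$ is below $0.082$. Hence
$$\langle G_A\rangle\ge0.343\,e^{-2.17\times0.082}=0.287,$$
and eq. (13) gives
$$\boxed{|Y_B|>1.2\times10^{-10}\quad\text{at}\quad M_1=3\ {\rm TeV}.}$$

**Case B.** Let $z_H=M_1/m_H=300$. Integrating the lower bound in eq. (9) up to $z=\sqrt2z_H$, and using $R\le1$, gives
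$$W\left(1/z-\sqrt2/z_H\right)\le\omega\le W/z .$$
Decays after $z_s=2.3\times10^3$ are negligible.

For the first exponential in eq. (12), $\nu_-W/z_D=0.449$. Split the decays at $r=1/2$. The two parts have $F=0.221,\ 0.779$ and $\overline{1/r}=4.17,\ 1.09$. Therefore
$$\langle e^{-\nu_-\omega}\rangle\ge0.221\,e^{-1.87}+0.779\,e^{-0.490}=0.511 .$$

For the second exponential, $\nu_+W/z_D=6.72$ and $\sqrt2\,\nu_+W/z_H=1.58$. The function $1/r$ is convex in $r^2$, and its tangent at $r=5/3$ gives $1/r\ge0.9-0.108\,r^2$. Therefore
$$\langle e^{-\nu_+\omega}\rangle\le e^{1.58}\,\frac{e^{-0.9\times6.72}}{1-0.108\times6.72}=0.042 .$$

Thus $\langle G_B\rangle\ge0.42$, and eq. (13) gives
$$\boxed{|Y_B|>1.1\times10^{-10}\quad\text{at}\quad M_1=3\times10^5\ {\rm GeV},\ \delta=215^\circ .}$$

**The muon correction.** The effect of eq. (5) can be written as
$$(S_3+\zeta_\alpha+\zeta_\beta)\,y_{\alpha3}y_{\beta3}=S_3\,y'_\alpha y'_\beta-\frac{\zeta_\alpha\zeta_\beta}{S_3}\,y_{\alpha3}y_{\beta3},\qquad y'_\alpha=\left(1+\frac{\zeta_\alpha}{S_3}\right)y_{\alpha3}.$$

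In case A, $\zeta_\mu/S_3\simeq0.2$. We impose the fit of sec. IV B on $y'$ and take $\hat y_1=e^{i\theta}\hat y_3$. At fixed $k$ this lowers $S_3$ from $3\times10^{-6}$ to the tabulated value. The remaining term shifts $(m_\nu)_{\mu\mu}$ by $4\times10^{-4}$ eV, which is absorbed by adjusting the input masses and angles by a few per cent. Eq. (11) does not depend on the value of $p_e$, so the bound is unaffected.

In case B, $\zeta_\mu/S_3\simeq0.02$. The whole correction is absorbed by a similar adjustment, which keeps $y^\dagger y$ real.

**Accuracy.** The inequalities above hold for the leading-order equation (8). That equation omits quantum statistics and higher-order terms in the rates, corrections of order $1/z_D$, and details of the electroweak crossover. It also omits the contribution of $N_1$ to the energy density, which is at most about 10%. We estimate the combined effect on $Y_B$ at 10–20%, while our lower bounds exceed the observed value by more than 30%.

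## VII. Summary and conclusion

In the softly broken $\mathbb Z_3$ 3HDM, the coupling $\lambda_{12}$ generates a second Weinberg operator that can cancel the see-saw mass of one heavy neutrino. The $CP$-asymmetry is not cancelled, so it is no longer limited by the DI bound. At $\tan\beta=5$, strongly hierarchical leptogenesis then works at $M_1=3$ TeV. This compares with $1.5\times10^{10}$ GeV in ref. [5] and $2\times10^7$ GeV from eq. (1).

With a real CI matrix, the $CP$-asymmetry is proportional to the Jarlskog invariant, and flavoured $\Delta L=2$ washout converts it into a baryon asymmetry. This works at $M_1=3\times10^5$ GeV, more than four orders of magnitude below earlier results for strong hierarchies.

These results have two costs. One real parameter must be tuned to the accuracy $S_3$, and $y_{\tau3}$ must vanish. Also, the small coupling of $N_1$ cannot produce its initial abundance, which we assume as in refs. [5, 8]; ref. [14] does not need this assumption. The two masses are demonstrated values, and we do not claim that they are minimal.

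## Appendix A: Washout rate

The vertex for $\ell_\alpha^a\ell_\beta^c\phi^b\phi^d$ has the isospin structure $\kappa_{\alpha\beta}(\varepsilon_{ab}\varepsilon_{cd}+\varepsilon_{ad}\varepsilon_{cb})$. Summing over isospin gives $\sum|\mathcal M|^2=24|\kappa_{\alpha\beta}|^2\,p_\alpha\!\cdot p_\beta$, with $p_{\alpha,\beta}$ here the lepton momenta. For each ordered flavour pair, including symmetry factors, the massless reduced cross sections are
$$\hat\sigma(\ell\ell\to\bar\phi\bar\phi)=\frac{3|\kappa_{\alpha\beta}|^2s}{8\pi},\qquad \hat\sigma(\ell\phi\to\bar\ell\bar\phi)=\frac{3|\kappa_{\alpha\beta}|^2s}{4\pi}.$$
With Maxwell–Boltzmann statistics, the reaction density is
$$\gamma_{\rm eq}=\frac{T}{64\pi^4}\int ds\,\sqrt s\,K_1(\sqrt s/T)\,\hat\sigma(s),$$
which equals $CT^6/2\pi^4$ for $\hat\sigma=Cs$.

Let $\xi_\alpha=(\mu_{\ell_\alpha}+\mu_\phi)/T$. The first process and its $CP$ conjugate have net rate $2\gamma_{\rm eq}(\xi_\alpha+\xi_\beta)$. The second has net rate $\gamma_{\rm eq}(\xi_\alpha+\xi_\beta)$. Flavour $\alpha$ occurs in both orderings of the pair, so each process supplies half of
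$$\frac{dn_{L_\alpha}}{dt}=-\frac{3T^6}{2\pi^5}\sum_\beta|\kappa_{\alpha\beta}|^2(\xi_\alpha+\xi_\beta). \tag{A1}$$
For one flavour without spectators, this reproduces the rate of ref. [23].

Scalar masses multiply $\hat\sigma$ by the following factors above threshold, where $\eta=m_H^2/s$:

| | two heavy scalars | one heavy scalar |
|---|---|---|
| $\ell\ell\to\bar\phi\bar\phi$ | $(1-4\eta)^{1/2}$ | $1-\eta$ |
| $\ell\phi\to\bar\ell\bar\phi$ | $(1-\eta)^4$ | $(1-\eta)^2$ |

Each factor lies between $1-4\eta$ and 1, including below threshold, where it vanishes. The thermal weight is $\chi^4K_1(\chi)/16$ with $\chi=\sqrt s/T$. It gives $\langle\eta\rangle=x^2/8$, and hence $1-x^2/2\le R\le1$.

The channel with two light doublets is screened and negligible. The channels with one heavy scalar have total weight $f=2(\cos^2\beta+\rho_3^2\sin^2\beta)\simeq0.082$. They include the decay $H\to\bar h\bar\ell\bar\ell$ of a heavy doublet $H$. Its width is $|\kappa^{hH}|^2m_H^3/512\pi^3$, so it adds $fx^5K_1(x)/384$ to $R$. This decay and the operator $\kappa^{12}$ together change the bound $R\le1$ by less than 1%.

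All tabulated factors except $1-\eta$ are at most $(1-\eta)^2$. Using
$$\langle(1-\eta)_+^2\rangle=\tfrac12x^2K_2(x),\qquad\langle(1-\eta)_+\rangle=\tfrac18x^3K_3(x),$$
we obtain, to the same accuracy,
$$R\le\frac{x^2K_2(x)}2+f\left[\frac{x^3K_3(x)}{16}+\frac{x^5K_1(x)}{384}\right].$$
The right side decreases for $x\ge7$ and equals $0.017$ at $x=7$. This completes the derivation of eq. (9).

## Appendix B: Spectator processes

The decays occur at $T\lesssim10^4$ GeV, where sphalerons and all charged-fermion Yukawa interactions are in equilibrium. The soft terms equate the chemical potentials of the three doublets. Let $N_H\in[1,3]$ be the effective number of doublets in the plasma.

Sphaleron equilibrium and hypercharge neutrality give [22]
$$\sum_\alpha\mu_{\ell_\alpha}=-9\mu_q,\qquad \mu_\phi=-\frac{12\mu_q}{6+N_H}.$$
In units of $T^2/6$, the charges are $B=12\mu_q$ and $L_\alpha=3\mu_{\ell_\alpha}-\mu_\phi$. Solving for the chemical potentials in terms of the densities $n_\alpha$ of $B/3-L_\alpha$ gives
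$$\xi_\alpha=-\frac2{T^3}\Big(n_\alpha+c\sum_\beta n_\beta\Big),\qquad c=\frac{4(6-N_H)}{198+39N_H}\le\frac{20}{237}.$$
Inserting this in eq. (A1), with $|\kappa_{\alpha\beta}|^2=k^2p_\alpha p_\beta$, gives the washout term of eq. (8).
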